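\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Qcoh}{\mathsf{Qcoh}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\Sing}{\mathsf{Sing}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\gldim}{\mathsf{gl.dim}}

\newcommand{\kA}{\mathcal{A}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kH}{\mathcal{H}}
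\newcommand{\kI}{\mathcal{I}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\uH}{\underline{H}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\modG}{\mathsf{mod}\text{--}\Gamma}
\newcommand{\ModG}{\mathsf{Mod}\text{--}\Gamma}

\begin{document}

\title[Tilting via the conductor]{Tilting on rational projective curves via the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article contains a short proof of the theorem of Burban and Drozd that the Auslander sheaf of a rational projective curve with nodes and cusps has a tilting complex. We compute the morphisms from this complex to an arbitrary one. The answer consists of hypercohomology on the normalization and the cone of multiplication by a single $2\times 2$ matrix. Compactness, rigidity and generation are all read off from this formula. Neither the type of the singularities nor the global dimension enters the argument, so the theorem and the resulting equivalence of bounded derived categories hold for every reduced rational projective curve.
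\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Beilinson's tilting bundle $\kO(-1)\oplus\kO$ turns complexes of coherent sheaves on $\PP^1$ into complexes of representations of the Kronecker quiver $\bullet\rightrightarrows\bullet$, see \cite{Beilinson}. Burban and Drozd \cite{BD} found an analogue of this bundle for singular rational curves. Our purpose is to give a short proof of their theorem.

Let $X$ be a reduced rational projective curve over an algebraically closed field $k$, with normalization $\tX$ and conductor ideal $\kI\subseteq\kO$. Put $\kA={\mathcal End}_X(\kI\oplus\kO)$. Let $e_1,e_2$ be the two standard idempotents of $\kA$, let $\kP=\kA e_1$, and let $\kS$ be the sheaf $\kO/\kI$, viewed as an $\kA$--module killed by $e_1$. The main theorem of \cite{BD} (Theorem 5.10 there) says that
$$
\kH^\bullet=\kS[-1]\oplus\kP(-1)\oplus\kP
$$
is a \emph{tilting complex} if all singularities of $X$ are nodes or cusps.

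We know three earlier arguments. The original one obtains rigidity from quiver presentations of the completed stalks of $\kA$, compactness from the finiteness of the global dimension, and generation from certain families of torsion modules and Serre's theorem on ample sheaves. Lekili and Polishchuk \cite[Theorem 1.2.3]{LP}, who treat stacky chains and cycles of lines, shorten the last step by noting that the category generated by the summands of $\kH^\bullet$ is stable under twists. They keep the ample sheaves and take the local computations from \cite{BD}. Burban, Drozd and Gavran \cite{BDG} work with K\"onig's order, which is the Auslander sheaf in the case of nodes and cusps; see also \cite{Minors,BDnodal}. They show that it has finite global dimension and construct a recollement by means of the theory of minors. The resulting semi-orthogonal decomposition gives generation, and rigidity is completed by the local-to-global spectral sequence.

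We replace these separate steps by one computation. Remove a smooth point from each component of $X$. The normalization of the remaining affine curve $U$ is a union of affine lines, so the conductor is generated on it by \emph{one} function $c$. Hence $\kS$ is presented over $U$ by the single matrix $b=\left(\begin{smallmatrix}0&c\\0&0\end{smallmatrix}\right)$. This gives, for \emph{every} complex $\kM$ of quasi-coherent $\kA$--modules with components $\kM_i=e_i\kM$, the formula
$$
\Hom\bigl(\kH^\bullet,\kM[p]\bigr)\cong
\HH^p\bigl(\tX,\kM_1\oplus\kM_1(1)\bigr)\oplus
H^p\Bigl(\cone\bigl(\kM_2(U)\xrightarrow{\,b\,}\kM_1(U)\bigr)\Bigr).
$$
The right-hand side commutes with direct sums, so $\kH^\bullet$ is compact. For $\kM=\kH^\bullet$ it lives in degree zero, because $c$ is not a zero divisor. If it vanishes for all $p$, then $\kM_1$ is acyclic by Beilinson's theorem, and $b$ transfers acyclicity to $\kM_2$.

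The details are in Proposition \ref{P:key} and Theorem \ref{T:main}. Apart from the case of $\PP^1$, they rest on the Mayer--Vietoris sequence and on the fact that exact adjoint functors stay adjoint on derived categories. We need no local quivers, bound on the global dimension, recollement, spectral sequence or generation by ample twists, and we use no result of the papers just discussed. Some ingredients are shared with them. The complex $\kH^\bullet$ and the two-term resolution of $\kS$ are due to \cite{BD}, and the adjunction behind the first summand is a part of the recollement of \cite{BDG}. What shortens the proof is to compute the second summand for all $\kM$ at once.

The proof of the theorem ends with Subsection \ref{SS:tilting}. In the rest of the article we draw from the same formula the description of the tilted algebra $\Gamma$ and the equivalence $D^b\bigl(\Coh(\kA)\bigr)\simeq D^b(\modG)$, and we recover the embedding of $D^-\bigl(\Coh(X)\bigr)$ into $D^-(\modG)$. The singularities of $X$ may be arbitrary throughout.

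\section{Auslander sheaf and its modules}

Let $X$ be a reduced projective curve over $k$ and $\pi\colon\tX\to X$ its normalization. We assume that $X$ is \emph{rational}, i.e.~that $\tX$ is a disjoint union of $n$ projective lines. Write $\kO=\kO_X$ and $\tO=\pi_*\kO_{\tX}$, and let $\kK$ be the sheaf of rational functions. As $\pi$ is affine, we identify quasi-coherent $\tO$--modules with quasi-coherent sheaves on $\tX$. For such a sheaf $\kN$, we denote by $\kN(m)$ its twist by the line bundle of degree $m$ on every component.

The \emph{conductor} $\kI={\mathcal Ann}_X(\tO/\kO)$ is the largest $\tO$--submodule of $\kO$. It coincides with $\tO$ outside the finite set $\Sing(X)$, so it is an invertible $\tO$--module.

\begin{definition}
Put $\kF=\kI\oplus\kO$. We call $\kA={\mathcal End}_X(\kF)$ the \emph{Auslander sheaf} of $X$.
\end{definition}

\noindent
The sheaf $\tO/\kO$ has length one at a node or a cusp. If there are no other singularities, $\kI$ is therefore the ideal sheaf of the reduced singular locus, and $\kA$ is the sheaf defined in \cite{BD}.

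\begin{lemma}
We have
$\kA=\begin{pmatrix}\tO&\kI\\ \tO&\kO\end{pmatrix}\subseteq\Mat_2(\kK)$.
\end{lemma}

\begin{proof}
The second column is ${\mathcal Hom}_X(\kO,\kF)=\kF$. A local morphism $\kI\to\kO$ is multiplication by a rational function $f$. Its image $f\kI$ is an $\tO$--submodule of $\kO$, so it lies in $\kI$. Since $\kI$ is invertible over $\tO$, the inclusion $f\kI\subseteq\kI$ holds exactly when $f$ is a section of $\tO$.
\end{proof}

Choose homogeneous coordinates $(u:v)$ on each component of $\tX$ so that the point $v=0$ lies over a smooth point of $X$. Then $X$ is covered by
$$
U=X\setminus\pi\{v=0\}\quad\text{and}\quad
V=X\setminus\bigl(\Sing(X)\cup\pi\{u=0\}\bigr).
$$
These open sets have affine preimages in $\tX$, so they are affine by Chevalley's theorem \cite[Exercise III.4.2]{Hartshorne}. Put
$$
R=\kO(U),\quad \tR=\tO(U)=k[t]\times\dots\times k[t],\quad I=\kI(U),\quad A=\kA(U),
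$$
where $t=u/v$. The ideal $I$ is non-zero in each factor of $\tR$. Hence $I=c\tR$ for a non-zero-divisor $c$. We shall use the matrices
$$
e_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
e_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
a=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
b=\begin{pmatrix}0&c\\0&0\end{pmatrix}.
$$
The first three are global sections of $\kA$, and $b$ belongs to $A$.

A left $\kA$--module $\kM$ is the direct sum of the $\tO$--module $\kM_1=e_1\kM$ and the $\kO$--module $\kM_2=e_2\kM$. Over $V$ we have $\kA=\Mat_2(\kO)$, so that
\begin{equation}\label{E:smooth}
a\colon\kM_1(V)\lar\kM_2(V)\quad\text{is an isomorphism.}
\end{equation}
We write $D(\kA)$ for the unbounded derived category of quasi-coherent left $\kA$--modules, and use the same notation for rings and schemes. Direct sums in these categories are computed termwise.

\begin{lemma}\label{L:adjoint}
An adjoint pair of exact functors between abelian categories induces an adjoint pair between their unbounded derived categories.
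\end{lemma}

\begin{proof}
Apply the functors, the unit and the counit termwise. The functors preserve quasi-isomorphisms, and the two identities relating the unit and the counit remain valid.
\end{proof}

For instance, let $j\colon W\to X$ be the inclusion of an affine open subset. The functor $\kM\mapsto\kM(W)$ is exact. So is its right adjoint, the direct image, since $j$ is an affine morphism. Writing $\kM_W=j_*j^*\kM$, we get for all complexes $\kG$ and $\kM$
\begin{equation}\label{E:affine}
\Hom_{D(\kA)}(\kG,\kM_W)\cong\Hom_{D(\kA(W))}\bigl(\kG(W),\kM(W)\bigr).
\end{equation}
These complexes occur in the Mayer--Vietoris sequence
\begin{equation}\label{E:MV}
0\lar\kM\lar\kM_U\oplus\kM_V\lar\kM_{U\cap V}\lar0,
\end{equation}
which is exact because it is split exact over $U$ and over $V$.

For a complex $\kN$ of quasi-coherent sheaves on $Y=\PP^1$ or $Y=\tX$, let $\HH^p(\kN)=\Hom_{D(Y)}(\kO_Y,\kN[p])$ be its hypercohomology. We recall the classical facts about the projective line in the form we need.

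\begin{theorem}[Beilinson \cite{Beilinson}]\label{T:Beilinson}
Let $\kN$ be a complex of quasi-coherent sheaves on $\PP^1$ and $\check{C}(\kN)$ its total \v{C}ech complex for the two standard charts. Then $\HH^p(\kN)=H^p\bigl(\check{C}(\kN)\bigr)$, so $\HH^p$ commutes with direct sums. There is a distinguished triangle
\begin{equation}\label{E:Beilinson}
\check{C}\bigl(\kN(-1)\bigr)\otimes_k\kO_{\PP^1}(-1)\lar
\check{C}(\kN)\otimes_k\kO_{\PP^1}\lar\kN\xrightarrow{\ +1\ }.
\end{equation}
In particular, $\kN$ is acyclic if $\HH^p\bigl(\kN(-1)\oplus\kN\bigr)=0$ for all $p$.
\end{theorem}

\noindent
\emph{Comment on the proof}. The usual argument needs no boundedness. The first claim follows from the analogues of \eqref{E:affine} and \eqref{E:MV} on $\PP^1$. The resolution of the diagonal
$0\to\kO(-1,-1)\to\kO\to\kO_\Delta\to0$
on $\PP^1\times\PP^1$ consists of sheaves flat over the first factor, so it stays exact after tensoring with the pull-back of $\kN$ from that factor. Restrict it to $W\times\PP^1$ with $W$ affine and push it forward to the second factor. This gives an exact sequence
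$$
0\lar\kN(-1)(W)\otimes_k\kO_{\PP^1}(-1)\lar\kN(W)\otimes_k\kO_{\PP^1}\lar\kN_W\lar0.
$$
Taking for $W$ the two charts and their intersection, and passing to total complexes, we obtain \eqref{E:Beilinson}.

\section{Tilting on rational projective curves}

\subsection{The tilting complex}\label{SS:tilting}
Following \cite{BD}, put $\kP=\kA e_1$ and
$$
\kP(m)=\kP\otimes_{\tO}\tO(m)=\begin{pmatrix}\tO(m)\\ \tO(m)\end{pmatrix},\qquad
\kS=\begin{pmatrix}\kI\\ \kO\end{pmatrix}\Big/\begin{pmatrix}\kI\\ \kI\end{pmatrix}
=\begin{pmatrix}0\\ \kO/\kI\end{pmatrix}.
$$
By the projection formula, $\kP(m)$ is also the tensor product of $\kP$ with any line bundle on $X$ of multidegree $(m,\dots,m)$. We trivialize $\tO(m)$ over $U$ by $v^m$. The object of $D^b\bigl(\Coh(\kA)\bigr)$ to be studied is
$$
\kH^\bullet=\kS[-1]\oplus\kP(-1)\oplus\kP.
$$
For a complex $\kM$ of quasi-coherent $\kA$--modules, consider the complex of $R$--modules
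$$
C(\kM)=\cone\bigl(\kM_2(U)\xrightarrow{\,b\,}\kM_1(U)\bigr).
$$

\begin{proposition}\label{P:key}
For all $m,p\in\ZZ$ there are isomorphisms, natural in $\kM$,
\begin{align}
\Hom_{D(\kA)}\bigl(\kP(-m),\kM[p]\bigr)&\cong\HH^p\bigl(\kM_1(m)\bigr),\label{E:P}\\
\Hom_{D(\kA)}\bigl(\kS[-1],\kM[p]\bigr)&\cong H^p\bigl(C(\kM)\bigr).\label{E:S}
\end{align}
Consequently,
\begin{equation}\label{E:key}
\Hom_{D(\kA)}\bigl(\kH^\bullet,\kM[p]\bigr)\cong
\HH^p\bigl(\kM_1\oplus\kM_1(1)\bigr)\oplus H^p\bigl(C(\kM)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The functor $\kN\mapsto\kP\otimes_{\tO}\kN=\left(\begin{smallmatrix}\kN\\ \kN\end{smallmatrix}\right)$ is left adjoint to $\kM\mapsto{\mathcal Hom}_\kA(\kP,\kM)=\kM_1$. Both are exact, so Lemma \ref{L:adjoint} gives \eqref{E:P}.

The sheaf $\kS$ vanishes on $V$. By \eqref{E:affine}, it has no non-zero morphisms to shifts of $\kM_V$ or $\kM_{U\cap V}$. Hence \eqref{E:MV} and \eqref{E:affine} show that taking sections over $U$ gives an isomorphism
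$$
\Hom_{D(\kA)}\bigl(\kS[-1],\kM[p]\bigr)\cong\Hom_{D(A)}\bigl(\kS(U)[-1],\kM(U)[p]\bigr).
$$
Right multiplication by $b$ maps $Ae_1=\left(\begin{smallmatrix}\tR\\ \tR\end{smallmatrix}\right)$ isomorphically onto the submodule $\left(\begin{smallmatrix}I\\ I\end{smallmatrix}\right)$ of $Ae_2=\left(\begin{smallmatrix}I\\ R\end{smallmatrix}\right)$. Thus $\kS(U)[-1]$ is quasi-isomorphic to the complex of projective modules $Ae_1\xrightarrow{\,\cdot b\,}Ae_2$, placed in degrees $0$ and $1$. Since $\Hom_A\bigl(Ae_i,\kM(U)\bigr)=\kM_i(U)$, the complex of morphisms from it to $\kM(U)$ is isomorphic to $C(\kM)$. This proves \eqref{E:S}.
\end{proof}

\noindent
We can now prove the main result. For curves with nodes and cusps it is \cite[Theorem 5.10]{BD}, together with the rigidity statement \cite[Proposition 5.6]{BD}.

\begin{theorem}\label{T:main}
Let $X$ be a reduced rational projective curve and $\kA$ its Auslander sheaf. Then $\kH^\bullet$ is a tilting complex, that is:
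\begin{enumerate}
\item $\kH^\bullet$ is a compact object of $D(\kA)$;
\item $\Hom_{D(\kA)}\bigl(\kH^\bullet,\kH^\bullet[p]\bigr)=0$ for $p\ne0$;
\item if $\Hom_{D(\kA)}\bigl(\kH^\bullet,\kM[p]\bigr)=0$ for all $p\in\ZZ$, then $\kM\cong0$ in $D(\kA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The right-hand side of \eqref{E:key} commutes with direct sums.

\smallskip
\noindent
(2) We substitute the summands of $\kH^\bullet$ into \eqref{E:key}. Let $\kM=\kP(m)$ with $m\in\{-1,0\}$. Then $\kM_1\oplus\kM_1(1)=\tO(m)\oplus\tO(m+1)$ has no higher cohomology. The complex $C(\kM)$ is the cone of the injective map $c\colon\tR\to\tR$, so its only cohomology is $\tR/I$ in degree zero. For $\kM=\kS[-1]$ we have $\kM_1=0$, and $C(\kM)$ is the module $R/I$ placed in degree zero.

\smallskip
\noindent
(3) The vanishing of the first summand in \eqref{E:key} implies that $\kM_1$ is acyclic, by Theorem \ref{T:Beilinson} applied to $\kM_1(1)$ on each component of $\tX$. The vanishing of the second one means that $b\colon\kM_2(U)\to\kM_1(U)$ is a quasi-isomorphism. So $\kM_2$ is acyclic over $U$. By \eqref{E:smooth} it is acyclic over $V$ as well. Hence $\kM=\kM_1\oplus\kM_2$ is acyclic.
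\end{proof}

\begin{remark}
Tilting objects are often required to generate the bounded derived category by finitely many cones and passages to summands. For nodes and cusps, $\kH^\bullet$ has this property too. Let $\kM$ be a coherent $\kA$--module. The counit $\kP\otimes_{\tO}\kM_1\to\kM$, which also underlies the decomposition in \cite{BDG}, is bijective on first components. Its kernel and cokernel are therefore coherent modules over $\kA/\kA e_1\kA=\kO/\kI$. This is a product of copies of $k$, so they are finite sums of summands of $\kS$. By \eqref{E:Beilinson}, the module $\kP\otimes_{\tO}\kM_1$ is the cone of a morphism between finite sums of shifted summands of $\kP(-1)$ and $\kP$. Thus the summands of $\kH^\bullet$ generate $D^b\bigl(\Coh(\kA)\bigr)$ as a triangulated category.
\end{remark}

\subsection{The tilted algebra}
Consider the finite dimensional commutative algebras $Q=R/I$, $\tQ=\tR/I$ and $E=H^0(\tO)=k^n$.

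\begin{proposition}\label{P:algebra}
The algebra $\Gamma=\End_{D(\kA)}(\kH^\bullet)$ is isomorphic to
$$
\begin{pmatrix}
Q&0&0\\
\tQ&E&0\\
\tQ&Eu\oplus Ev&E
\end{pmatrix}.
$$
Here $Q$ and $E$ act by multiplication, and the pairing $(Eu\oplus Ev)\times\tQ\to\tQ$ is given by $u\cdot w=tw$ and $v\cdot w=w$.
\end{proposition}

\begin{proof}
Order the summands as $\kS[-1],\kP(-1),\kP$. The entries are the values of \eqref{E:P} and \eqref{E:S} for $p=0$, found in part (2) of the last proof. The endomorphisms of $\kS$ are multiplications by elements of $R$, and \eqref{E:S} is $R$--linear. This gives the action of $Q$. The other products follow from naturality in $\kM$, since over $U$ the morphisms $u,v\colon\kP(-1)\to\kP$ are multiplications by $t$ and $1$.
\end{proof}

\begin{remark}
Assume that $X$ has only nodes and cusps. Then $Q$ has one factor $k$ for each singular point. A branch of a node at $t=\lambda$ contributes to $\tQ$ the factor $k[t]/(t-\lambda)$, hence one arrow $w=1$ with
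$$
(u-\lambda v)w=0.
$$
A cusp at $t=\lambda$ contributes $k[t]/(t-\lambda)^2$, hence two arrows $w=1$ and $w'=t-\lambda$ with
$$
(u-\lambda v)w=vw',\qquad(u-\lambda v)w'=0.
$$
These relations reduce every path of length two to paths ending with $v$, and the latter are linearly independent in $\Gamma$. So there are no further relations, and we recover the quiver of \cite[Definition 5.12]{BD} in our coordinates. It has no paths of length three, whence $\gldim(\Gamma)\le2$.
\end{remark}

\begin{example}
For the nodal cubic we may take $\tR=k[t]$, $c=t(t-1)$ and $R=k+c\tR$. Then $\Gamma$ is given by the quiver $\bullet\rightrightarrows\bullet\rightrightarrows\bullet$ with arrows $w_0,w_1$ and $u,v$, subject to $uw_0=0=(u-v)w_1$. For $\kM=\kF$ we have $\kM_1\cong\tO(-2)$, and $C(\kM)$ is the cone of $c\colon R\to I$, whose cokernel is $\tR/R\cong k$. By \eqref{E:key}, the space $\Hom_{D(\kA)}(\kH^\bullet,\kF[p])$ is one-dimensional for $p=0,1$ and zero otherwise. This agrees with \cite[Section 7]{BD}.
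\end{example}

\section{Derived categories of coherent sheaves}

We use the following theorem of Keller \cite{Keller}. If an object of an algebraic triangulated category with direct sums has the three properties of Theorem \ref{T:main}, then this category is equivalent to the derived category of all right modules over the endomorphism ring of the object, and the object goes to the free module of rank one. In our case we get an exact equivalence
$$
\TT\colon D(\kA)\lar D(\ModG),\qquad
H^p\bigl(\TT(\kM)\bigr)\cong\Hom_{D(\kA)}\bigl(\kH^\bullet,\kM[p]\bigr).
$$
In \cite{BD}, its restriction to coherent sheaves is obtained from compactness criteria which require finite global dimension. Formula \eqref{E:key} gives it directly. Denote by $\uH^p(\kM)$ the cohomology sheaves of a complex $\kM$.

\begin{proposition}\label{P:coherent}
All sheaves $\uH^p(\kM)$ are coherent if and only if all spaces $H^p\bigl(\TT(\kM)\bigr)$ are finite dimensional. The cohomology of $\kM$ is right (respectively left) bounded if and only if that of $\TT(\kM)$ is.
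\end{proposition}

\begin{proof}
Let $\kN$ be a complex on $\PP^1$. The \v{C}ech complex, the triangle \eqref{E:Beilinson} and the definition of $C(\kM)$ give exact sequences
\begin{gather}
H^1\bigl(\PP^1,\uH^{p-1}(\kN)\bigr)\lar\HH^p(\kN)\lar H^0\bigl(\PP^1,\uH^p(\kN)\bigr),\label{E:one}\\
\HH^p(\kN)\otimes_k\kO_{\PP^1}\lar\uH^p(\kN)\lar\HH^{p+1}\bigl(\kN(-1)\bigr)\otimes_k\kO_{\PP^1}(-1),\label{E:two}\\
\dots\to H^{p-1}\bigl(C(\kM)\bigr)\to\uH^p(\kM_2)(U)\xrightarrow{b}\uH^p(\kM_1)(U)\to H^p\bigl(C(\kM)\bigr)\to\cdots.\label{E:three}
\end{gather}

Suppose that $\kM$ has coherent cohomology. By \eqref{E:one}, the first summand in \eqref{E:key} is finite dimensional. By \eqref{E:three}, the second one is a finitely generated $R$--module. Since $ab=ce_2$ and $ba=ce_1$, the kernel and the cokernel of $b$ in \eqref{E:three} are killed by $c$. So the second summand is a finitely generated module over the finite dimensional algebra $R/c^2R$.

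Conversely, suppose that \eqref{E:key} is finite dimensional for all $p$. By \eqref{E:two}, applied to $\kM_1(1)$ on each component, $\kM_1$ has coherent cohomology. The same is then true for $\kM_2$, over $U$ by \eqref{E:three} and over $V$ by \eqref{E:smooth}.

Each of these steps changes the cohomological degree by at most one. Reading ``zero'' in place of the finiteness conditions, we get the claim on boundedness.
\end{proof}

\noindent
For nodes and cusps, the next statement is \cite[Corollary 5.11]{BD}.

\begin{corollary}\label{C:coherent}
The functor $\TT$ induces equivalences $D^*\bigl(\Coh(\kA)\bigr)\to D^*(\modG)$ for $*\in\{b,-\}$. There are exact fully faithful functors
$$
D^-\bigl(\Coh(X)\bigr)\lar D^-(\modG)\quad\text{and}\quad\Perf(X)\lar D^b(\modG).
$$
\end{corollary}

\begin{proof}
Every quasi-coherent $\kA$--module is the union of its coherent submodules. By the dual of \cite[Proposition 1.7.11]{KS}, it follows that $D^*\bigl(\Coh(\kA)\bigr)$ is the full subcategory of $D(\kA)$ of complexes whose cohomology is coherent and bounded as indicated by $*$. The same holds for $\Gamma$. So the first claim follows from Proposition \ref{P:coherent}.

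For the second one we use, as in \cite{BD}, the functor $\kF\otimes_\kO-$. Since $\kF=\kA e_2$, it is left adjoint to $\kM\mapsto\kM_2$. We have $(\kF\otimes\kE)_2=\kE$, so it is fully faithful on complexes. Applied to right bounded complexes of vector bundles, it preserves quasi-isomorphisms and defines an exact functor $D^-\bigl(\Coh(X)\bigr)\to D^-\bigl(\Coh(\kA)\bigr)$. This functor sends perfect complexes to bounded ones. It is faithful, because $\kM\mapsto\kM_2$ is left inverse to it.

To see that it is full, take a morphism $fs^{-1}$ given by a diagram $\kF\otimes\kE\xleftarrow{s}\kM\xrightarrow{f}\kF\otimes\kE'$ with $s$ a quasi-isomorphism. A locally free resolution $\kE''\to\kM_2$ corresponds to a morphism $g\colon\kF\otimes\kE''\to\kM$. Write $sg=1\otimes s'$ and $fg=1\otimes f'$. Then $s'$ is the composition $\kE''\to\kM_2\to\kE$ of two quasi-isomorphisms, and $fs^{-1}$ is the image of $f'(s')^{-1}$. It remains to compose with $\TT$.
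\end{proof}

\section{Concluding remarks}

\subsection{Other singularities}
The first row of the matrix in Proposition \ref{P:algebra} shows that a projective resolution over $Q$ is also one over $\Gamma$. Hence $\gldim(\Gamma)=\infty$ whenever $Q$ is not reduced. An example is the union of a conic and a tangent line, where $Q=k[\varepsilon]/(\varepsilon^2)$. For this curve the tilting property is stated, without a detailed proof, in \cite[Section 8.1]{BD}. We are not aware of an earlier source for Theorem \ref{T:main} or the equivalences of Corollary \ref{C:coherent} for arbitrary singularities. The tilting theorem of \cite{BDG} also allows arbitrary singularities, but in general it concerns a different order, of finite global dimension. We do not reprove it in that generality.

\subsection{Related constructions for rings}
Being right orthogonal to a module of projective dimension one amounts to inverting the map which presents it. This principle, used above for the matrix $b$, comes from Schofield's universal localization \cite{Schofield} and the perpendicular categories of Geigle and Lenzing \cite{GL}. The study of the functor $M\mapsto eM$ on derived categories goes back to Cline, Parshall and Scott \cite{CPS}. An affine relative of Theorem \ref{T:main} is due to Chen and Le \cite[Section 3]{ChenLe}. Under a projectivity assumption, they show that a matrix ring of the same shape as $A$, attached to a pullback of rings, is derived equivalent to a triangular matrix ring.

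\end{document}
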